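\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\K}{{\mathcal C}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Spacings between quadratic residues]{A short proof that spacings
between quadratic residues are Poissonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurlberg proved that the correlations of the squares in $\Z/Q\Z$ become
Poissonian as the number $\omega(Q)$ of primes dividing $Q$ grows, with
an error $O(\exp(-K\sqrt{\omega(Q)}))$. We give a short proof, valid
for {\em every} modulus $Q$, which also improves the error to
$O(\exp(-K\omega(Q)))$.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the sequence of squares modulo $Q$ when $\omega(Q)$, the
number of distinct primes dividing $Q$, is large. Its spacings were
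shown to be Poissonian by Kurlberg and Rudnick \cite{KR} for square
free $Q$, and by Kurlberg \cite{K} for all $Q$. We give a short proof
of Kurlberg's theorem. As in those papers, the only deep input is
Weil's bound.

Suppose that there are $N_Q$ squares in $\Z/Q\Z$, non-units included,
so that the mean spacing is $s=Q/N_Q$. The spacings are called {\em
Poissonian} if the gaps between neighboring squares, divided by $s$,
have the limiting density $e^{-t}$. Along prime moduli $s$ stays
bounded, and the limit law, studied by Davenport \cite{dav}, is
geometric. The exponential law can only appear when $s\to\infty$.

The gaps are controlled by the {\em $r$-level correlations}. Let
$r\geq2$. To $h\in\R^{r-1}$ we attach the points $t_1=0$ and
$t_j=h_1+\dots+h_{j-1}$ for $2\leq j\leq r$. The hyperplanes $t_i=t_j$,
$i\neq j$, are the {\em walls}. For $h\in\Z^{r-1}$ let $N(h,Q)$ count
the $x$ modulo $Q$ for which $x+t_1,\dots,x+t_r$ are all squares modulo
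$Q$. In other words, it counts the $r$-tuples of squares with
consecutive differences $h_1,\dots,h_{r-1}$. For a bounded set
$\K\subset\R^{r-1}$ put
$$
R_r(\K,Q)=\frac1{N_Q}\sum_{h\in s\K\cap\Z^{r-1}}N(h,Q).
$$

We prove:
\begin{theorem}\label{t:main}
Let $r\geq2$, and let $\K\subset\R^{r-1}$ be a bounded convex set that
meets no wall. Then for all positive integers $Q$,
$$
R_r(\K,Q)=\vol(\K)+O_{r,\K}\bigl(s^{-1/(8r^2)}\bigr).
$$
In particular, the error is $O_{r,\K}(\exp(-K\omega(Q)))$ with
$K=\log(3/2)/(8r^2)$.
\end{theorem}

This contains theorem~1 of \cite{K}, where the error is
$O(\exp(-K\sqrt{\omega(Q)}))$. By the usual inclusion-exclusion
argument \cite[appendix~A]{KR}, convergence of $R_r(\K,Q)$ to
$\vol(\K)$ for all such $r$ and $\K$ gives:
\begin{corollary}[Kurlberg]
As $\omega(Q)\to\infty$, the spacings between the squares modulo $Q$
become Poissonian.
\end{corollary}

{\em Remark:} We write $R_r(\K,Q)$ as a sum over divisors $d$ of $Q$.
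The term $d=1$ gives the volume, small $d$ are handled by periodicity,
and large $d$ by taking absolute values. This plan goes back to
Gallagher \cite{gal}. The closest earlier version is that of Granville
and Kurlberg \cite{GK}, who refine the method of \cite{KR} for square
free moduli, and we take from them the normalization that makes the
terms with $d>1$ have mean zero. Two changes shorten the argument.

First, we expand over {\em all} divisors of $Q$, not just the square
free ones. The term indexed by $d$ then has period $d$, whatever the
exponents in $Q$ may be. This removes the need to truncate prime
powers, which causes the loss in the error term of \cite{K} and which
recurs in the work of Freiberg, Kurlberg and Rosenzweig \cite{FKR} on
sums of two squares. Second, coincidences among the $t_i$ modulo
divisors of $Q$ are estimated {\em one pair at a time}, by the mean
value of a greatest common divisor. This replaces the lattices and set
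partitions of \cite{KR,K}, and the count of tuples with prescribed
common divisors in \cite{GK}. The price is a small power of $s$: for
square free $Q$ the error in \cite{KR} is $O(s^{-1/2+\epsilon})$.

Both devices are known in other settings. The first is the classical
relation between local densities and the terms of a singular series
\cite[chapter~2]{vau}, and a reduction to pairs like the second occurs
in Green and Tao \cite[section~9]{GT}. Ford \cite{ford} and Pintz
\cite{pintz} shortened Gallagher's argument in a different way, by
discarding the large primes. That relies on the typical local factor
being $1+O(p^{-2})$, whereas here it is $1+O(p^{-1/2})$.

{\em Contents of the paper:} Section~2 introduces the expansion, and
section~3 bounds its coefficients. Large divisors are treated in
section~4. In section~5 we treat the small ones and finish the proof.

\section{Notation}

The letter $p$ denotes a prime, $(a,b)$ is the greatest common divisor,
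and $\tau(d)$ is the number of divisors of $d$. Implied constants may
depend on $r$, $\K$ and $\epsilon>0$, and on nothing else. We use the
divisor bound $\tau(d)\ll d^\epsilon$ and its consequence
$A^{\omega(d)}\ll d^\epsilon$ for a constant $A=A(r)$. Put
$$
n=r-1,\qquad H=s\K\cap\Z^n,\qquad D(h)=\prod_{i<j}(t_j-t_i).
$$

For $m\geq1$ and $h\in\Z^n$ let
$$
\rho(m)=\frac{N_m}{m},\qquad \rho(h,m)=\frac{N(h,m)}{m},\qquad
f(h,m)=\frac{\rho(h,m)}{\rho(m)^r}.
$$
Thus $\rho(m)$ is the density of the integers that are squares modulo
$m$, and $\rho(h,m)$ is the density of the integers $x$ for which every
$x+t_i$ is such a square. By the Chinese remainder theorem all three
functions are multiplicative in $m$. For odd $p$ and $k\geq1$ we have
$\rho(p^k)\leq\rho(p)=(p+1)/(2p)\leq2/3$, so
\begin{equation}\label{e:s}
s=1/\rho(Q)\geq(3/2)^{\omega(Q)-1}.
\end{equation}

With $\mu$ the M\"obius function, define
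$$
e(h,d)=\sum_{m|d}\mu(d/m)f(h,m).
$$
This depends only on $h$ modulo $d$. It is multiplicative in $d$, with
$e(h,p^k)=f(h,p^k)-f(h,p^{k-1})$. Since $N(h,Q)/N_Q=s^{-n}f(h,Q)$ and
$f(h,Q)=\sum_{d|Q}e(h,d)$, we have the identity
\begin{equation}\label{e:expand}
R_r(\K,Q)=\sum_{d|Q}S(d),\qquad\mbox{where }
S(d)=s^{-n}\sum_{h\in H}e(h,d).
\end{equation}

\section{Analyzing $e(h,d)$}

We need two classical facts. By Hensel's lemma, every element of
$1+4p\Z_p$ is the square of a unit in the ring $\Z_p$ of $p$-adic
integers; this includes $p=2$. Weil's bound \cite[theorem~5.41]{LN}
says that if $\chi$ is the Legendre symbol modulo an odd prime $p$, and
$a_1,\dots,a_l$ are distinct modulo $p$ with $l\geq1$, then
\begin{equation}\label{e:weil}
\Bigl|\sum_{x\bmod p}\chi\bigl((x+a_1)\cdots(x+a_l)\bigr)\Bigr|
\leq(l-1)\sqrt p.
\end{equation}
The next lemma is a form of the local estimates in
\cite[proposition~1]{K} and \cite[proposition~4]{KR}. We prove it
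directly.

\begin{lemma}\label{l:local}
Let $h\in\Z^n$. Then $e(h,p^k)\ll p^{1-k}$ for all $p$ and all
$k\geq1$. If $p\nmid D(h)$, then $e(h,p)\ll p^{-1/2}$.
\end{lemma}
\begin{proof}
If $x\equiv y^2\bmod p^j$ and $p^j\nmid4x$, then $y^2/x\in1+4p\Z_p$, so
$x$ is a square modulo every power of $p$. This applies to the nonzero
squares modulo an odd $p$, and to $x\equiv1\bmod8$ when $p=2$. Hence
$\rho(p^k)\geq1/8$ for all $p$ and $k$.

It also shows that an integer $x$ which is a square modulo $p^{k-1}$
but not modulo $p^k$ satisfies $p^{k-1}|4x$. Such integers have density
at most $4p^{1-k}$. So when $m$ passes from $p^{k-1}$ to $p^k$, neither
$\rho(m)$ nor $\rho(h,m)$ changes by more than $4rp^{1-k}$. The
function $a/b^r$ has bounded partial derivatives for $0\leq a\leq1$,
$1/8\leq b\leq1$, and the first bound follows.

For $p=2$ the second bound follows from the first. If $p$ is odd and
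$p\nmid D(h)$, then the $t_i$ are distinct modulo $p$. Expanding the
product and using (\ref{e:weil}), we find
$$
N(h,p)=\sum_{x\bmod p}\ \prod_{i=1}^r\frac{1+\chi(x+t_i)}2+O(1)
=2^{-r}p+O(\sqrt p),
$$
where the $O(1)$ accounts for $x\equiv-t_i$. As $\rho(p)=1/2+1/(2p)$,
this gives $e(h,p)=f(h,p)-1\ll p^{-1/2}$.
\end{proof}

\begin{corollary}\label{c:e}
For all $h\in\Z^n$ and $d\geq1$,
$$
e(h,d)\ll d^\epsilon\left(\frac{(d,D(h))}{d}\right)^{1/2}\leq
d^\epsilon.
$$
\end{corollary}
\begin{proof}
There is a constant $A=A(r)$ with
$|e(h,p^k)|\leq A\,(p^k,D(h))^{1/2}p^{-k/2}$. Indeed, the first bound
of lemma~\ref{l:local} gives this if $k\geq2$, and also if $k=1$ and
$p|D(h)$. The second bound covers the remaining case. Now multiply over
the prime powers exactly dividing $d$, and use
$A^{\omega(d)}\ll d^\epsilon$.
\end{proof}

\section{Large divisors}

For large $d$ no cancellation in the sum over $h$ is needed. This is
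the only place where we use that $\K$ avoids the walls.

\begin{lemma}\label{l:large}
For all $d\geq1$ we have $S(d)\ll d^{-1/r^2+\epsilon}$.
\end{lemma}
\begin{proof}
Since $D(h)$ is a product of fewer than $r^2$ differences,
$(d,D(h))\leq\max_{i<j}(d,t_j-t_i)^{r^2}$. As $(d,D(h))/d\leq1$, we may
lower the exponent $1/2$ in corollary~\ref{c:e} to $1/r^2$, and we get
\begin{equation}\label{e:pairs}
e(h,d)\ll d^{-1/r^2+\epsilon}\sum_{i<j}(d,t_j-t_i).
\end{equation}
Fix $i<j$. For $h\in H$ the integer $u=t_j-t_i=h_i+\dots+h_{j-1}$ is
{\em nonzero}, and $|u|\leq U$ for some $U\ll s$. Each value of $u$
occurs $O(s^{n-1})$ times, because $u$ and the coordinates other than
$h_i$ determine $h$. Moreover,
$$
\sum_{1\leq u\leq U}(d,u)\leq\sum_{g|d}g\lfloor U/g\rfloor\leq U\tau(d).
$$
Hence $\sum_{h\in H}(d,t_j-t_i)\ll s^nd^\epsilon$, and summing
(\ref{e:pairs}) over $H$ proves the lemma.
\end{proof}

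\section{Periodicity}

\subsection{The main term and small divisors}
We use the simplest case of the Lipschitz principle \cite{dav2}: if
$B\subset\R^n$ is convex and lies in a translate of $[0,Y]^n$, then
\begin{equation}\label{e:count}
|\#(B\cap\Z^n)-\vol(B)|\leq n(Y+1)^{n-1}.
\end{equation}
To see this, sum the indicator function of $B$ over $\Z^n$ and replace
the sums by integrals, one coordinate at a time. A line parallel to an
axis meets $B$ in an interval, and the length of an interval differs by
at most one from the number of integers in it. So each of the $n$ steps
costs at most $(Y+1)^{n-1}$.

\begin{lemma}\label{l:small}
We have $S(1)=\vol(\K)+O(1/s)$, and $S(d)\ll d^{1+\epsilon}/s$ for
$1<d\leq s$.
\end{lemma}
\begin{proof}
Let $1\leq d\leq s$ and $a\in\Z^n$. By (\ref{e:count}) with
$B=(s\K-a)/d$, the number of $h\in H$ with $h\equiv a\bmod d$ is
$(s/d)^n\vol(\K)+O((s/d)^{n-1})$. Since $e(h,d)$ has period $d$ and is
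$O(d^\epsilon)$ by corollary~\ref{c:e},
$$
S(d)=\vol(\K)\cdot\frac1{d^n}\sum_{a\in(\Z/d\Z)^n}e(a,d)
+O(d^{1+\epsilon}/s).
$$
Each $r$-tuple of squares modulo $m$ is counted by $N(a,m)$ for exactly
one $a\in(\Z/m\Z)^n$. Thus $\sum_aN(a,m)=N_m^r$, which says that
$f(\cdot,m)$ has mean one. The mean of $e(\cdot,d)$ is therefore
$\sum_{m|d}\mu(d/m)$, and this is $1$ for $d=1$ and $0$ for $d>1$.
\end{proof}

\subsection{Proof of theorem~\ref{t:main}}
Put $\delta=1/(4r^2)$ and take $\epsilon=\delta$ in
lemmas~\ref{l:large} and~\ref{l:small}. They give
$$
S(d)\ll
\begin{cases}
d^{1+\delta}/s & \mbox{if } 1<d\leq\sqrt s,\\
d^{-3\delta} & \mbox{if } d>\sqrt s.
\end{cases}
$$
In both cases $S(d)\ll(ds)^{-\delta}$. By (\ref{e:expand}) and the
estimate for $S(1)$,
$$
R_r(\K,Q)-\vol(\K)\ll s^{-\delta}\sum_{d|Q}d^{-\delta}
\leq s^{-\delta}\prod_{p|Q}(1-p^{-\delta})^{-1}.
$$
Once $p$ exceeds a constant depending only on $r$, the factor
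$(1-p^{-\delta})^{-1}$ is at most $(3/2)^{\delta/2}$. The product is
therefore $\ll(3/2)^{\delta\omega(Q)/2}\ll s^{\delta/2}$ by
(\ref{e:s}). Using (\ref{e:s}) once more,
$$
R_r(\K,Q)-\vol(\K)\ll s^{-1/(8r^2)}\ll(3/2)^{-\omega(Q)/(8r^2)},
$$
which is the theorem. \qed

\medskip
{\em Remark:} Like us, \cite{K} works with $s=Q/N_Q$, but its
introduction uses $s'=x_{\max}/N_Q$, where $x_{\max}$ is the largest
square modulo $Q$ in $[0,Q)$. The theorem holds with either choice. It
is trivial for bounded $s$, so let $s$ be large. There is a perfect
square in $[Q-2\sqrt Q,Q)$, hence $s'/s=1+O(Q^{-1/2})=1+O(s^{-1/2})$.
The proofs of lemmas~\ref{l:large} and~\ref{l:small} work for any
dilation factor at least one in place of $s$. The correlation formed
with $s'\K$ is therefore $(s'/s)^n(\vol(\K)+O(s^{-1/(8r^2)}))$, and the
factor $(s'/s)^n$ is absorbed in the error.

\end{document}
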